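# Positivity and Convergence of Instanton Sums on K3-Fibred Calabi-Yau Manifolds

Claude

*Autonomous unpublished manuscript*

We rewrite the genus zero mirror formula for fifteen families of Calabi-Yau threefolds with two Kähler moduli as a recursion with non-negative coefficients. From it we prove that the instanton numbers are positive throughout the cone allowed by the flop symmetry, find the exact domain of convergence of the Yukawa couplings, and compute the growth rate of the instanton numbers in every direction. The octic in $\mathbb P^4[2,2,2,1,1]$ serves as the example.

**Contents:**

1. Introduction
2. K3 Periods and Modular Forms of Weight Four
3. Mirror Map and Prepotential
4. A Recursion without Cancellations
5. Positivity of the Instanton Numbers
6. Domain of Convergence and Growth Rates
7. An Example: The Octic in $\mathbb P^4[2,2,2,1,1]$
8. Conclusions and Outlook

## 1. Introduction

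Mirror symmetry expresses the Yukawa couplings of a Calabi-Yau threefold as power series whose coefficients count rational curves. Hosono, Klemm and Theisen [1] explained how to compute these series order by order when there are several moduli. They worked out the octic in $\mathbb P^4[2,2,2,1,1]$ and proposed a prepotential valid wherever the expansion converges. The mirror formula has since become a theorem [2,3]. However, inverting the mirror map involves cancellations, and the formula displays neither the signs of the instanton numbers nor the region of convergence. We determine both for a class of models that contains this example.

Let $Y$ be a smooth Fano threefold of Picard rank one with very ample anticanonical class $h$. Let $r$ be its index, $\delta=h^3$ its degree and $L=\delta/2r^2$ its level. There are fifteen families:

- $r=1$ with $L=2,\dots,9,11$;
- $r=2$ with $L=2,\dots,5$;
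- the quadric, $(L,r)=(3,3)$, and $\mathbb P^3$, $(L,r)=(2,4)$.

Let $X\subset\mathbb P^1\times Y$ be a general anticanonical hypersurface. It is a K3-fibred Calabi-Yau threefold with $h^{1,1}=2$. We label curve classes by their degrees $(n,j)$ with respect to $h$ and the point class $P$ of $\mathbb P^1$, so that $r\mid n$. The genus zero Gromov-Witten invariants $G(n,j)$ and the instanton numbers $N(n,j)$ are related by

$$\sum G(n,j)\,q_1^nq_2^j=\sum N(n,j)\,{\rm Li}_3(q_1^nq_2^j). \tag{1.1}$$

The instanton corrections to the Yukawa couplings are the third logarithmic derivatives of (1.1).

Let $F(z)$ and $q(z)$ be the fundamental period and the mirror map of an anticanonical K3 surface in $Y$. Let $z_c$ be the singular point at which $q$ reaches $q_c=e^{-2\pi/r\sqrt L}$. These are recalled in section two. For $0<a<b\le z_c$ put

$$A_k=\int_a^b\frac{(\log q(z))^kF(z)\,dz}{\sqrt{(z-a)(b-z)}},\qquad t_1=\frac{A_1}{A_0},\qquad t_2=-\frac{2\pi}{A_0}\int_0^a\frac{F(z)\,dz}{\sqrt{(a-z)(b-z)}} . \tag{1.2}$$

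We shall see that $q_i=e^{t_i(a,b)}$ is the mirror map of $X$. The conifold locus is $b=z_c$.

**Theorem.** *The following hold for each of the fifteen families.*

*(a) $N(0,1)=\delta$, and all other $N(n,j)$ with $j>n$ vanish. For every positive multiple $n$ of $r$,*

$$\sum_jN(n,j)\,y^j=\sum_{0\le i\le n/2}\gamma_{n,i}\,y^i(1+y)^{n-2i}\qquad\text{with all }\gamma_{n,i}>0 .$$

*In particular $N(n,j)>0$ for $0\le j\le n$, and $N(n,j)$ increases strictly with $j$ for $j\le n/2$.*

*(b) There is a unique function $R$ on $[0,1)$ with $R(0)=q_c$ and $R(e^{t_2(a,z_c)})=e^{t_1(a,z_c)}$ for $0<a<z_c$. The domain of convergence of (1.1), and hence of the Yukawa couplings, is exactly*

$$|q_2|<1,\qquad |q_1|<R(|q_2|).$$

*(c) For $n$ as in (a) and $0\le j\le n$,*

$$\lim_{k\to\infty}\frac{\log N(kn,kj)}k=\inf_{0<a<z_c}\bigl[-n\,t_1(a,z_c)-\min(j,n-j)\,t_2(a,z_c)\bigr].$$

In section two we show that certain Fourier coefficients of weight four modular forms are positive. In sections three and four we express the prepotential through them. Sections five and six prove the theorem, and section seven treats the octic.

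We close the introduction with the earlier work. The idea that the conifold point governs the growth of instanton numbers comes from the study of the quintic in [4]. Its most recent form, for one modulus and all genera, is the singularity analysis and numerical study in [5]. With several moduli, radii of convergence have been estimated from computed invariants, as in [6]. The octic was first analysed in [7].

The closest work is that of Doran, Pioline and Schimannek [8], whose models $X_L^{[r,r]}$ correspond to ours. They write the periods as contour integrals of K3 periods and obtain modular formulae at fixed low base degree $j$. Our results concern all degrees at once, and we know of no earlier proof of (a), (b) or (c) for any of these threefolds. The modularity we use is due to Golyshev [9,10]. Combining a positive recursion with Pringsheim's theorem is a familiar device for $\mathbb P^2$ [11].

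## 2. K3 Periods and Modular Forms of Weight Four

Write the small $J$-function of $Y$, with the loop parameter set to one, as $\sum_nz^{n+h}J_n$, where $J_n\in\mathbb Q[h]/(h^4)$. A K3 surface has no instanton corrections. The quantum Lefschetz theorem [3] therefore gives

$$I_{K3}(z):=\sum_nz^{n+h}J_n\prod_{i=1}^n(h+i)\equiv F(z)\,q(z)^h \pmod{h^3}. \tag{2.1}$$

This defines $F=\sum F_nz^n$ and $q(z)=z+\dots$. Put $q=e^{2\pi i\tau/r}$, and let $\Gamma$ be generated by $\Gamma_0(L)$ and the Fricke involution $\tau\mapsto-1/L\tau$. We use three known facts.

1. The function $W=1/z(q)$ is holomorphic on the upper half plane, and $W^r$ is a Hauptmodul for $\Gamma$ with its pole at $i\infty$ [9,10]. Thus $W$ transforms with a character $\chi$ of $\Gamma$.
2. The function $\rho=F\,d\log z/d\log q$ is a holomorphic modular form of weight four on $\Gamma_0(L)$, odd under the Fricke involution. It vanishes at the cusps that are not $\Gamma$-equivalent to $i\infty$ [9,10].
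3. All $F_n$ are non-negative. They are the constant terms of the powers of a Minkowski polynomial, which has non-negative coefficients [12].

For $r=1$ the literature often shifts $W$ by a constant. This leaves $zF$ and $\rho$ unchanged as functions of $q$. The vanishing in fact 2 concerns only $L=4,6,8,9$. For these levels the suitably shifted $F$ is, respectively,

$$\eta_2^{20}/\eta_1^8\eta_4^8,\qquad \eta_2^7\eta_3^7/\eta_1^5\eta_6^5,\qquad \eta_2^6\eta_4^6/\eta_1^4\eta_8^4,\qquad \eta_3^{10}/\eta_1^3\eta_9^3,$$

with $\eta_d=\eta(d\tau)$, and each of these vanishes at the cusps in question.

We first look at real $q$. Elliptic points of $\Gamma$ have ${\rm Im}\,\tau\le1/\sqrt L$, and $i/\sqrt L$ has order two. So $W^r$ decreases on $(0,q_c)$ with non-zero derivative, and the derivative has a simple zero at $q_c$. Since $\rho$ is odd, $\rho(q_c)=0$.

Suppose $W$ had a zero in $(0,q_c]$. Then $F=-\rho\,(d\log W/d\log q)^{-1}$ would be analytic along the whole positive $z$-axis and would tend to zero at infinity. Fact 3 and Pringsheim's theorem rule this out. Hence $z_c=1/W(q_c)$ is finite and positive, and $q'(z)>0$ on $[0,z_c)$. Moreover $F$ is analytic and bounded on $[0,z_c)$, so its series converges on $[0,z_c]$.

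For each $l\ge0$ there is a unique element of $\rho\,\mathbb Q[W]$ of the form

$$\rho_l=q^{-l}-\sum_{k\ge1}g_{lk}\,q^k . \tag{2.2}$$

These elements form a basis of $\rho\,\mathbb Q[W]$, and $\rho_0=\rho$. The form $\rho_l$ has character $v_l=\epsilon\chi^l$, where $\epsilon$ is the sign of the Fricke coset. In particular $g_{lk}=0$ unless $r\mid k+l$.

**Lemma 1.** *If $r\mid k+l$, then*

$$g_{lk}=\frac{(2\pi)^4k^3}{L^2r^3}\,E(kl)\,(1+\vartheta_{lk}),\qquad E(x)=\sum_{i\ge0}\frac{(4\pi^2x/Lr^2)^i}{i!\,(i+3)!},\qquad|\vartheta_{lk}|<0.42 .$$

*Proof.* We first show that there is no non-zero cusp form of weight four with character $v_l$. By the valence formula, its orders in local parameters of the quotient by $\Gamma$ would add up to $[SL_2(\mathbb Z):\Gamma_0(L)]/6$. For $L=2,\dots,9,11$ this number is

$$\tfrac12,\ \tfrac23,\ 1,\ 1,\ 2,\ \tfrac43,\ 2,\ 2,\ 2 .$$

The order is at least $1/r$ at $i\infty$. It is positive at the additional cusp present for $L=4,6,8,9$. It is at least $\frac12$ at every point of order two whose involution has $v_l=-1$.

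One such point is $i/\sqrt L$, because $W\ne0$ there and so $\chi=1$ on its stabiliser. For $L\ge5$, every fixed point of the Fricke involution on $X_0(L)$ is such a point. There are two of them for $L\le9$ and four for $L=11$. Only $(L,r)=(5,2)$ needs a check. In that case $W^2=f+22+125/f$ with $f=(\eta_1/\eta_5)^6$, which equals $22\pm10\sqrt5\neq0$ at the two fixed points. In every case the forced orders exceed the total.

It follows that $\rho_l$ equals the absolutely convergent Poincaré series

$$\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{v_l(\gamma)}\,(c\tau+d)^{-4}e^{-2\pi il\gamma\tau/r},$$

since the difference is a cusp form. Insert $\gamma\tau=a/c-1/c(c\tau+d)$, expand the exponential and apply Lipschitz summation, as in the classical computation [13]. Each double coset with $c>0$ then contributes to the coefficient of $q^k$ a phase times

$$(2\pi)^4(k/r)^3c^{-4}E(klL/c^2).$$

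The Fricke involution has $c=\sqrt L$ and phase $-1$, and it gives the main term. The remaining double cosets are at most $\varphi(m)$ with $c=m\sqrt L$ for each $m\ge2$, and $\varphi(mL)\le m\varphi(L)$ with $c=mL$ for each $m\ge1$. As $E$ is increasing,

$$|\vartheta_{lk}|\le\frac{\zeta(3)}{\zeta(4)}-1+\frac{\varphi(L)}{L^2}\zeta(3)<0.111+0.301 .\qquad\square$$

Thus all $g_{lk}$ are non-negative. With $c_0=0.58/1.42$ we also obtain

$$g_{dl,dk}\ge c_0\,d^3g_{lk}\qquad(d\ge2). \tag{2.3}$$

Finally, $E(kl)=x^{-3}I_3(2x)$ with $x=2\pi\sqrt{kl}/r\sqrt L$. The standard bounds for the Bessel function give a constant $C$ such that

$$g_{lk}\le Ck^3q_c^{-k-l},\qquad\text{and}\qquad g_{lk}\ge\frac{q_c^{-2k}}{Ck}\quad\text{if } l\ge k,\ r\mid k+l. \tag{2.4}$$

## 3. Mirror Map and Prepotential

The $I$-function of $X$ is

$$I_X=\sum_{n,k\ge0}x^{n+h}y^{k+P}J_n\,\frac{\prod_{i=1}^{n+2k}(h+2P+i)}{\prod_{i=1}^k(P+i)^2}.$$

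Let $\Pi$ be its part of degree zero. The mirror theorem [3] states that, up to terms in $H^6(X)$,

$$I_X=\Pi\;e^{t_1h+t_2P}\Bigl(1+\sum G(n,j)\,q_1^nq_2^j\,[n,j]\Bigr),\qquad q_i=e^{t_i}, \tag{3.1}$$

where $[n,j]\in H^4(X)$ is dual to the curve class. We now check that these $t_i$ are the ones in (1.2). Take $x,y$ small and positive, and set

$$a=\frac x{1+2\sqrt y},\qquad b=\frac x{1-2\sqrt y}.$$

Modulo $P$, the sum over $k$ is the average over $\alpha$ of $(1-2\sqrt y\cos\alpha)^{-n-h-1}$. Substituting $z=x/(1-2\sqrt y\cos\alpha)$ and using (2.1), we get

$$I_X\equiv\frac{\sqrt{ab}}{\pi x}\int_a^b\frac{F(z)\,q(z)^h\,dz}{\sqrt{(z-a)(b-z)}}\pmod{P,\,h^3}. \tag{3.2}$$

This gives $\Pi=\sqrt{ab}\,A_0/\pi x$ and the formula for $t_1$.

For $t_2$ we must show that the coefficient of $P$ in $I_X|_{h=0}$ equals

$$-\frac{2\sqrt{ab}}x\int_0^a\frac{F\,dz}{\sqrt{(a-z)(b-z)}}.$$

Both expressions are linear in the $F_n$, so it suffices to take $F_n=c^n$. With $y'=y/(1-cx)^2$, summation over $n$ gives

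$$I_X|_{h=0}=\frac1{1-cx}\sum_k\binom{2k+2P}{k}y'^{\,k+P}=\frac1D\Bigl(\frac{1-cx-D}{1-cx+D}\Bigr)^P,\qquad D=\sqrt{(1-cx)^2-4y}.$$

The coefficient of $P$ is $D^{-1}\log\frac{1-cx-D}{1-cx+D}$. The elementary integral with $F=1/(1-cz)$ has the same value.

Let $\nu$ be the probability measure on $[a,b]$ proportional to $F\,dz/\sqrt{(z-a)(b-z)}$. Then $t_1$ is the mean of $\log q$ with respect to $\nu$. Multiply (3.1) and (3.2) by $P$ and integrate over $X$. Since $P^2=0$ and $\int_Xh^2P=\delta$, we find

$$\sum j\,G(n,j)\,q_1^nq_2^j=\frac\delta2\,{\rm Var}_\nu(\log q). \tag{3.3}$$

We need one geometric input. The projection $X\to Y$ is generically two to one and contracts $\delta$ curves of type $(-1,-1)$. Its covering involution is the flop of these curves. It fixes $h$ and sends $P$ to $h-P$ (compare [14]). By the flop invariance theorem of Li and Ruan [15], $G(n,j)=G(n,n-j)$ for $n>0$. Since $P$ is nef, these invariants vanish for $j>n$. Hence

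$$\mathcal F=\sum_{n>0}G(n,j)\,Q_1^{n-j}Q_2^j,\qquad Q_1=q_1,\quad Q_2=q_1q_2,$$

is a symmetric power series in $Q_1,Q_2$. We write

$$S=Q_1+Q_2,\qquad M=\sqrt{Q_1Q_2},\qquad s=\sqrt{Q_2/Q_1},\qquad K=(Q_1\partial_{Q_1}+Q_2\partial_{Q_2})\mathcal F .$$

## 4. A Recursion without Cancellations

We pass to a coordinate in which $\nu$ is uniform. Let $a,b$ be small, and put

$$u=\frac{a+b}2,\qquad\kappa=\frac{b-a}4,\qquad z=u+\kappa(p+p^{-1}).$$

The constant term in $p$ of $F(z)$ is $A_0/\pi$. Define $w(p)$ by

$$d\log w=\frac\pi{A_0}F(z)\,d\log p,\qquad w(1)=1. \tag{4.1}$$

The uniform measure on $|w|=1$ maps to $\nu$, and the points $w=1,-1$ map to $z=b,a$.

The function $\log(w/p)$ is a convergent series in $u,\kappa p,\kappa/p$ without constant term, and it is odd under $p\mapsto1/p$. So the substitution $(u,\kappa p,\kappa/p)\mapsto(u,\kappa w,\kappa/w)$ is invertible near the origin. Therefore $q(z)$ is a convergent series in $u$, $\kappa^2$ and $\kappa(w+w^{-1})$, with leading part $u+\kappa(w+w^{-1})$.

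Apply Weierstrass preparation in the last variable, and split off the part of the logarithm of the unit that is constant in $w$. This gives

$$q=U(w):=\bigl(S'+M'(w+w^{-1})\bigr)e^{\phi(w)},\qquad\phi=\sum_{k\ge1}\phi_k\,(w^k+w^{-k}).$$

Here $(S',M'^2)=(u+\dots,\kappa^2+\dots)$ is an analytic change of the coordinates $(u,\kappa^2)$, and $\phi_k/M'^k$ is a series in $S'$ and $M'^2$.

We claim that $S'=S$ and $M'=M$. For $0<a<b$ we have $U>0$ on the unit circle, so

$$U=Q'(1+s'w)(1+s'/w)e^\phi\qquad\text{with } Q'>0,\ 0<s'<1 .$$

The mean of $\log U$ is $\log Q'$, so $Q'=q_1$. The zero $w=-s'$ is the point $z=0$. Integrating (4.1) from $z=a$ to $z=0$ gives $\log s'=t_2/2$, so $s'=s$. This proves the claim.

The $k$-th Fourier coefficient of $\log U$ is $\phi_k+(-1)^{k-1}s^k/k$. By Parseval's formula, the right side of (3.3) equals

$$\delta\,{\rm Li}_2(q_2)+\delta\sum_k\phi_k\Bigl(\phi_k+\frac{2(-1)^{k-1}s^k}k\Bigr).$$

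The first term gives $N(0,1)=\delta$ and $N(0,j)=0$ for $j>1$. The second term is $Q_2\partial_{Q_2}\mathcal F$. Adding its image under $Q_1\leftrightarrow Q_2$, we obtain

$$K=2\delta\sum_{k\ge1}\phi_k(\phi_k+\ell_k),\qquad\sum_{k\ge1}\ell_kw^{-k}=\log\Bigl(1+\frac S{Mw}+\frac1{w^2}\Bigr). \tag{4.2}$$

The $\ell_k$ still contain minus signs. We remove them by exchanging the roles of $w$ and $q$, which is a two-sided form of Lagrange inversion.

**Lemma 2.** *Put $m_k=[w^0]\,U^k$, where $U=(S+M(w+w^{-1}))e^\phi$, and*

$$\xi(q)=\sum_{k\ge1}\frac1k\Bigl(m_k\,q^{-k}+q^k\sum_{l\ge0}g_{lk}\,m_l\Bigr). \tag{4.3}$$

*Then, as power series in $S$ and $M$,*

$$\phi_k=\frac{M^k}k\,[q^k]\,e^{k\xi(q)}, \tag{4.4}$$

$$K=2\delta\sum_{k\ge1,\ l\ge0}\frac{g_{lk}}{k^2}\,m_km_l . \tag{4.5}$$

*Proof.* Fix a small circle $|q|=\varrho$ and take $a,b$ much smaller than $\varrho$. The circle lifts to a loop with $Mw\approx q$, which winds once around $w=0$. Near this loop define

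$$\tilde\xi=\log\frac q{Mw}=\phi(w)+\sum_k\ell_kw^{-k}.$$

It is holomorphic in $(q,S,M)$, so it has a Laurent expansion $\sum_{k\in\mathbb Z}\xi_kq^k$. By definition,

$$d\log w=d\log q-d\tilde\xi . \tag{4.6}$$

Hence any polynomial in $\tilde\xi$ has the same constant term in $w$ as in $q$. Applying this to $\tilde\xi$ and $\tilde\xi^2$ and using (4.2), we find

$$\xi_0=0,\qquad K=2\delta\sum_{k\ge1}\xi_k\xi_{-k}. \tag{4.7}$$

Integrating $q^k$ against (4.6) gives $m_k=k\xi_{-k}$. Consequently

$$\frac{d\log w}{d\log q}=\sum_{l\ge0}m_lq^{-l}-\sum_{k\ge1}k\,\xi_kq^k .$$

On the other hand, (4.1) gives

$$\frac{d\log w}{d\log q}=\frac\pi{A_0}\,\frac{\rho}{\sqrt{(1-aW)(1-bW)}} .$$

At each order in $a,b$ the right side is $\rho$ times a polynomial in $W$. By (2.2) it must equal $\sum_lm_l\rho_l$. Thus $k\xi_k=\sum_lg_{lk}m_l$, so $\tilde\xi=\xi$, and (4.7) becomes (4.5).

Finally, integration by parts and (4.6) give

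$$2\pi i\,\phi_k=\oint\xi\,w^{-k}\,d\log w=\frac1k\oint w^{-k}\,d\xi=\frac1k\oint w^{-k}\,d\log q .$$

Since $w^{-k}=M^kq^{-k}e^{k\xi}$, this is (4.4). $\square$

Grade everything by the total degree in $S$ and $M$. The series $m_k$ starts in degree $k$, so only finitely many products contribute to (4.4) in each degree. A change of $\phi$ in degrees above $d$ changes the right side of (4.4) only in degrees above $d+1$. So $\phi$ is the limit of the iteration of (4.4) starting from $\phi=0$.

Two consequences follow by induction. By Lemma 1, **all coefficients of $\phi$, $U$, $m_k$ and $K$ are non-negative.** Also, every term of $m_k$ has degree congruent to $k$ modulo $r$.

## 5. Positivity of the Instanton Numbers

It remains to remove the multiple covers. For series in $S,M,w^{\pm1},q^{\pm1}$, write $f\prec g$ if each coefficient of $f$ is bounded in absolute value by the corresponding coefficient of $g$. This relation is preserved by sums, products and exponentials. Let $\psi_d$ replace each of $Q_1,Q_2,w,q$ by its $d$-th power. We claim that for $d\ge2$

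$$\psi_d\phi\prec d\,\phi,\qquad\psi_dm_k\prec m_{dk}. \tag{5.1}$$

Put $U_0=S+M(w+w^{-1})$. The coefficient of $S^{d-2i}M^{2i}$ in $Q_1^d+Q_2^d$ has absolute value

$$\frac{d\,(d-i-1)!}{i!\,(d-2i)!}\le\frac{d!}{i!^2\,(d-2i)!}.$$

The right side is the corresponding coefficient of $[w^0]U_0^d$. Hence $\psi_dU_0\prec U_0^d$.

Now suppose that some iterate satisfies $\psi_d\phi\prec d\phi$, as the initial one does. Then $\psi_dU\prec U^d$, and so $\psi_dm_k\prec m_{dk}$. By (2.3) we have $g_{dl,dk}\ge g_{lk}$, so (4.3) gives $\psi_d\xi\prec d\,\xi$. The next iterate $\phi'$ therefore satisfies

$$\psi_d\phi'_k=\frac{M^{dk}}k[q^{dk}]\,e^{k\psi_d\xi}\prec\frac{M^{dk}}k[q^{dk}]\,e^{dk\xi}=d\,\phi'_{dk}.$$

Passing to the limit proves (5.1).

From (4.5), (5.1) and (2.3) we get $\psi_dK\prec K/(c_0d)$. Let

$$K_N=\sum_{n>0}n\,N(n,j)\,Q_1^{n-j}Q_2^j .$$

Möbius inversion of (1.1) reads $K_N=\sum_d\mu(d)\,d^{-2}\psi_dK$. Therefore

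$$K_N-K\prec\frac{\zeta(3)-1}{c_0}\,K\prec\frac12K. \tag{5.2}$$

If $r\mid n$, the term $(k,l)=(n,0)$ of (4.5) contains a positive multiple of $[w^0]U_0^n$. This contains every monomial $S^{n-2i}M^{2i}$ with a positive coefficient. By (5.2) the same holds for $K_N$, which proves part (a).

## 6. Domain of Convergence and Growth Rates

For $Q=(Q_1,Q_2)$ with positive entries, define

$$B(Q)=U(1)=\bigl(\sqrt{Q_1}+\sqrt{Q_2}\bigr)^2e^{\phi(1)}\in(0,\infty].$$

This is a series with non-negative terms of degree at least one. We first locate the level set $B=q_c$, and then show that it bounds the domain of convergence.

Let $Q(a,b)=(e^{t_1},e^{t_1+t_2})$ be given by (1.2).

**Lemma 3.** *$B(Q(a,b))=q(b)$ for all $0<a<b\le z_c$.*

*Proof.* Follow the ray $(\lambda a,\lambda b)$ for $\lambda b<z_c$, and write $Q(\lambda)$ for its image. Since $F_n\ge0$, the function $f=zF'/F$ is non-decreasing. Rescaling the integration variable in (1.2) gives

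$$\lambda\frac{dt_1}{d\lambda}=\int\frac{zq'}q\,d\nu+{\rm Cov}_\nu(\log q,f)>0,$$

because two non-decreasing functions have non-negative covariance. Similarly, $\lambda\,d\log(-t_2)/d\lambda$ is an average of $f$ over $[0,\lambda a]$ minus an average of $f$ over $[\lambda a,\lambda b]$. It is therefore non-positive. Hence both $\log Q_1$ and $\log Q_2$ have positive derivative in $\lambda$.

Let $\mathcal D$ be the interior of the set of positive $Q$ at which $\phi(1)$ converges. It contains $Q(\lambda)$ for small $\lambda$. As long as the ray stays in $\mathcal D$, the identities

$$U(1)=q(b),\qquad U(-1)=q(a) \tag{6.1}$$

from section four persist in a neighbourhood of the ray, by analytic continuation.

Suppose the ray first leaves $\mathcal D$ at $\lambda_*$, with $\lambda_*b<z_c$. By (6.1), the $\lambda$-derivative of $\phi(1)$ stays bounded as $\lambda\uparrow\lambda_*$. The two partial derivatives $\partial_{Q_i}\phi(1)$ are non-negative, and the $dQ_i/d\lambda$ are bounded away from zero. So each $\partial_{Q_i}\phi(1)$ is bounded. These dominate $|\partial_{Q_i}\phi(-1)|$.

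By (6.1), the Jacobian matrix of $(a,b)\mapsto Q$ then has a bounded inverse as $\lambda\uparrow\lambda_*$. It is therefore invertible at $\lambda_*$. Thus (6.1) extends $\phi(1)$ analytically to a neighbourhood of $Q_*=Q(\lambda_*)$. The extension agrees with the series at all nearby points whose two coordinates are smaller than those of $Q_*$.

Now consider $\phi(1)$ at $\varepsilon Q_*$, which is a power series in $\varepsilon$ with non-negative coefficients. By Pringsheim's theorem it converges for some $\varepsilon>1$. So $Q_*\in\mathcal D$, a contradiction. This proves the lemma for $b<z_c$. The case $b=z_c$ follows by monotone convergence. $\square$

As $a\to0$ we have $t_2(a,z_c)\to0$. As $a\to z_c$ we have $t_2\to-\infty$ and $t_1\to\log q_c$. So the curve $Q(a,z_c)$ meets every ray with $Q_2<Q_1$. Since $B$ is strictly increasing along rays where it is finite, the curve meets each such ray in exactly one point. Hence $R$ is well defined, $R(y)\to q_c$ as $y\to0$, and for $0<q_2<1$

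$$B<q_c\iff q_1<R(q_2),\qquad B>q_c\iff q_1>R(q_2). \tag{6.2}$$

For $\beta=(n-j,j)\in\mathbb N^2$ define

$$H(\beta)=\max_{0\le k\le n}\,q_c^{-k}\,[Q^\beta]\,m_k .$$

We have $m_km_l\prec m_{k+l}$ and $S^k\prec m_k$. It follows that $H(\beta+\beta')\ge H(\beta)H(\beta')$ and $H\ge1$. In particular $H$ is non-decreasing in each entry. It has two further properties.

(i) If $B(Q)<q_c$, then $\sum H(\beta)Q^\beta$ converges. This holds because $m_k(Q)\le B(Q)^k$.

(ii) If $B(Q)>q_c$, then $H(\beta)Q^\beta$ is unbounded. To see this, keep finitely many terms of $U$, symmetric under $w\mapsto1/w$, whose sum at $w=1$ is some $B'>q_c$. By the Cauchy-Schwarz inequality, the $2k$-th power of this truncation has constant term in $w$ at least $B'^{\,2k}/Ck$. That constant term consists of $O(k^2)$ monomials $Q^\beta$.

By Fekete's lemma,

$$\Lambda(\beta)=\lim_{k\to\infty}\frac{\log H(k\beta)}k=\sup_k\frac{\log H(k\beta)}k$$

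exists, and it is finite by (i). It is homogeneous and superadditive, hence concave. We claim that

$$\Lambda(\beta)=\inf_{B(Q)<q_c}\bigl(-\beta\cdot\log Q\bigr). \tag{6.3}$$

The inequality $\le$ follows from (i). For the converse, let both entries of $\beta$ be positive. Concavity provides a linear function $\beta'\mapsto-\beta'\cdot\log Q$ that dominates $\Lambda$ and agrees with it at $\beta$. Then $H(\beta')Q^{\beta'}\le1$ for all $\beta'$, so $B(Q)\le q_c$ by (ii). Shrinking $Q$ slightly gives (6.3).

If $\beta=(n,0)$, then $H(\beta)=q_c^{-n}$. The supremum of $Q_1$ on $\{B<q_c\}$ is $q_c$, so (6.3) holds here too. The case $\beta=(0,n)$ is symmetric.

Next we compare $H$ with $K$. Let $r\mid n$ and $n\ge3$, and write $\beta=2\beta'+\gamma$ with $\gamma\in\{0,1\}^2$. Then, for a suitable constant $C$,

$$\frac{H(\beta')^2}{Cn^3}\le[Q^\beta]K\le Cn^3H(\beta). \tag{6.4}$$

The upper bound follows from (4.5), (2.4) and $m_km_l\prec m_{k+l}$. For the lower bound, choose $k$ attaining the maximum in $H(\beta')$ and put $l=k+|\gamma|$. The grading noted in section four gives $k\equiv|\beta'|$ modulo $r$, so $r\mid k+l$. Also $[Q^{\beta'+\gamma}]m_l\ge[Q^{\beta'}]m_k$. The single term $(k,l)$ of (4.5), together with (2.4), now gives the bound.

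By (5.2), $nN(n,j)$ lies between $\frac12$ and $\frac32$ times $[Q^\beta]K$. So (6.4) and the monotonicity of $H$ give

$$\lim_{k\to\infty}\frac{\log N(kn,kj)}k=\Lambda(\beta).$$

Together with (6.2), (6.3) and the symmetry $Q_1\leftrightarrow Q_2$, this proves part (c).

By (i) and (6.4), $\mathcal F$ converges where $B<q_c$. Conversely, suppose $\mathcal F$ converges at $Q$. Then $\Lambda(\beta)\le-\beta\cdot\log Q$ for all $\beta$. Hence $H(\beta)Q^\beta\le1$, and $B(Q)\le q_c$ by (ii). The remaining part of (1.1) is $\delta\,{\rm Li}_3(q_2)$, whose radius of convergence is one. In view of (6.2), this proves part (b).

## 7. An Example: The Octic in $\mathbb P^4[2,2,2,1,1]$

Let $Y$ be the quartic threefold, so that $\delta=4$, $L=2$ and $r=1$. Then $X$ is an anticanonical hypersurface in the projectivisation of $\mathcal O^2\oplus\mathcal O(-1)^2$ over $\mathbb P^1$. The resolved octic is the corresponding hypersurface for $\mathcal O^3\oplus\mathcal O(-2)$. The two bundles, and with them the two threefolds, are deformation equivalent (see also [8]). Our $N(n,j)$ are therefore the instanton numbers of section seven of [1].

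Here $W+24=q^{-1}+104+4372q+96256q^2+\dots$, and

$$\rho_0=\tfrac13\bigl(4E_4(2\tau)-E_4(\tau)\bigr)=1-80q-400q^2-2240q^3-\dots,$$

$$\rho_1=q^{-1}-2428q-287744q^2-\dots,\qquad\rho_2=q^{-2}-35968q-\dots .$$

The first steps of the recursion can be done by hand. They give $\phi_1=M(80+5828S+\dots)$ and, through degree three,

$$m_1=S+160M^2+18056SM^2,\qquad m_2=S^2+2M^2+640SM^2,\qquad m_3=S^3+6SM^2,$$

$$K=8\Bigl(80m_1+100m_2+\tfrac{2240}9m_3+2428m_1^2+107904\,m_1m_2\Bigr).$$

After removing multiple covers, the polynomials in part (a) for $n=1,2,3$ are

$$640(1+y),\qquad10032(1+y)^2+52160\,y,\qquad288384(1+y)^3+6674048\,y(1+y).$$

Thus $N(2,1)=72224$ and $N(3,1)=7539200$, in agreement with [7].

The ratios in (1.2) do not change when $W$ is shifted by a constant. We may therefore evaluate them with $F=\sum(4n)!\,z^n/n!^4$ and $z_c=1/256$. In the coordinates $u,v$ of [1], the endpoints are then $u(1\mp2\sqrt v)$, and $A_0/\pi$ is the fundamental period $w_0(u,v)$. The curve $q_1=R(q_2)$ is the image under the mirror map of the arc

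$$256\,u\,(1+2\sqrt v)=1,\qquad0<v<\tfrac14 .$$

This arc lies on the component $\Delta_1=0$ of the discriminant found in [1]. The curve starts at $R(0)=e^{-\pi\sqrt2}$. Since $\phi(1)\ge0$, it satisfies $R(y)\le e^{-\pi\sqrt2}/(1+\sqrt y)^2$.

## 8. Conclusions and Outlook

For fifteen families with two moduli, the region of convergence left unspecified in [1] is now known exactly. It is bounded by the flop wall $|q_2|=1$ and by the image of the conifold locus. No branch point of the mirror map and no other component of the discriminant cuts it short. The same recursion shows that every instanton number in the allowed cone is positive.

Two limitations remain. First, part (c) gives the exponential rate but not the power and logarithmic corrections that are expected from the one-modulus case [4,5]. Second, the proof does not cover the two Fano threefolds of level one, and so it misses the hypersurface in $\mathbb P^4[1,1,2,2,6]$. There $\rho=E_6/\sqrt{E_4}=1-624q+64368q^2-\dots$, so the analogue of Lemma 1 fails. It would be interesting to find a positive recursion for these models, and for K3 fibres of higher Picard rank.
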